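\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ab}{\bar\alpha}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
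\title[Diffusion limit of MALA for general targets]
{Diffusion limit of the Metropolis-adjusted Langevin algorithm for general targets
by Stein's method and Bismut's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tuning of the Metropolis-adjusted Langevin algorithm rests on a high-dimensional
diffusion limit, which has been available only for product targets and a few structured
perturbations of them. We prove this limit for general targets with a Lipschitz score
and a Poincar\'e inequality. The step size $h$ may be as large as $d^{-1/2}$ without
further assumptions, and as large as $d^{-1/3}$ if the Hessian is Lipschitz in
Hilbert--Schmidt norm; the intermediate H\"older regimes are covered too. In all but a
vanishing fraction of the coordinates, the stationary chain follows the Langevin diffusion
run for time $h\bar\alpha$ per iteration, where $\bar\alpha$ is the mean acceptance rate.
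The main step is a dimension-free comparison between the target and the law of the accepted
states. We obtain it by Stein's method, with Bismut's formula controlling the Hessian of
the solution to the Stein equation. As an application, we justify choosing the step size
to maximize the expected squared jump distance.

\medskip
\noindent{\bf AMS 2020 subject classification:} 60J22, 60F17, 60H07, 65C05.

\noindent{\bf Keywords and phrases:} Bismut's formula, diffusion limit, exchangeable pair,
Metropolis-adjusted Langevin algorithm, optimal scaling, Stein's method.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi(\dif x)=e^{-V(x)}\dif x$ be a probability measure on $\R^d$, and write
$G=\nabla V$. It is invariant for the Langevin equation
\begin{equation}\label{e:SDE}
\dif X_t=-G(X_t)\,\dif t+\sqrt2\,\dif B_t .
\end{equation}
From a state $x$, the Metropolis-adjusted Langevin algorithm (MALA) \cite{RT96} with step
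size $h$ proposes $y=x-hG(x)+\sqrt{2h}\,z$, where $z$ is standard Gaussian. It accepts the
proposal with probability $1\wedge e^{R_h(x,y)}$, where
\begin{equation}\label{e:R}
R_h(x,y)=V(x)-V(y)+\tfrac12\ip{G(x)+G(y)}{y-x}+\tfrac h4\big(|G(x)|^2-|G(y)|^2\big),
\end{equation}
and stays at $x$ otherwise. The question studied here is how this chain behaves as
$d\to\infty$ when $h$ is so large that a positive fraction of the proposals is rejected.

For targets with independent, identically distributed and smooth coordinates, the answer is
due to Roberts and Rosenthal \cite{RR98}, following the work of Roberts, Gelman and Gilks
\cite{RGG97} on random walk proposals. With $h\asymp d^{-1/3}$, one coordinate of the
stationary chain converges to a Langevin diffusion, slowed down by the acceptance rate.
Maximizing the speed leads to the well-known acceptance rate $0.574$. The rule is applied
far beyond product targets, and extending the theory accordingly is a long-standing problem;
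see the discussion in \cite{YRR20}, which treats random walk proposals under sparsity
conditions. For MALA, diffusion limits have been proved for mean-field targets \cite{BPS04}
and for changes of measure from a Gaussian on a Hilbert space \cite{PST12,KOS18}. Rough
product targets, for which the exponent $1/3$ and the number $0.574$ both change, were
analysed through the expected squared jump distance in \cite{VK21}. The recent framework of
\cite{DSZ26} also works with products. For general targets there are bounds on mixing times
and spectral gaps \cite{CLA21,WSC22,CG23,Qin26}, but they identify neither a limit process
nor its speed. The pathwise approximation in \cite{BV10} concerns fixed $d$ and $h\to0$,
where rejections disappear.

We prove the diffusion limit with no independence, sparsity, symmetry or convexity
assumption. The proof has two parts. First, an accepted proposal carries little information
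about its noise. By Talagrand's transport inequality, the accepted states therefore follow
\eqref{e:SDE} in most coordinates. Second, the number of acceptances must grow at a
deterministic rate.

The second part is the main difficulty. For product targets it is handled by expanding
\eqref{e:R} as a sum over coordinates. In general there is no such sum. Moreover, a rapidly
oscillating part of $V$ can make a contribution of order one to $R_h$, so one should not
expect the acceptance probability at a random state to concentrate. What we show instead is
that it is almost uncorrelated with every function that varies slowly on the scale of one step.

To do so we borrow the idea of Fang, Shao and Xu \cite{FSX19}. They compare the law of a
random vector with the invariant measure of \eqref{e:SDE} through an exchangeable pair, and
use Bismut's formula to give the solution of the Stein equation more derivatives than the test
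function has. We apply this scheme to the two endpoints of an accepted move, which form an
exchangeable pair, with two changes. The move has length of order $\sqrt{hd}\gg1$, so we
replace Taylor's expansion by an exact integration by parts for the pair. We also need the
Hessian of the solution to be bounded in Hilbert--Schmidt norm, without a third derivative of
$V$, and for this we apply Bismut's formula to vector-valued functions.

Section \ref{s:main} contains the assumptions and the main result. In Section \ref{s:stein},
we state two estimates for a single step and deduce the main result from them. Section
\ref{s:app} gives the application to the choice of step size. Sections
\ref{s:prelim}--\ref{s:cov} prove the two estimates for smooth $V$, and Appendix A removes
this restriction.

\section{Notation, assumptions and the main result}\label{s:main}

\subsection{Notation}
For vectors, matrices and higher tensors, $\ip{\cdot}{\cdot}$ is the sum of the products of
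corresponding entries and $|\cdot|$ is the associated Euclidean (Hilbert--Schmidt) norm. The
operator norm of a matrix is $\|\cdot\|_{op}$. For a tensor-valued function $F$, we set
$\|F\|_\infty=\sup_x|F(x)|$ and $\|F\|_2^2=\int|F|^2\dif\pi$. If $S$ is a symmetric tensor
and $M$ is a matrix, $S:M$ denotes the contraction of two indices of $S$ with $M$. We write
$H=\nabla^2V$. The generator and semigroup of \eqref{e:SDE} are
$\A=\Delta-\ip G\nabla$ and $P_t$.

Let $W\sim\pi$ and $Z\sim N(0,I_d)$ be independent, and put
\[
Y=W-hG(W)+\sqrt{2h}\,Z,\qquad R=R_h(W,Y),\qquad a=1\wedge e^R .
\]
The acceptance probability at $x$ is $\alpha(x)=\E[a\mid W=x]$, and the mean acceptance rate
is $\ab=\E a$. We denote by $(W_k)_{k\ge0}$ the MALA chain with $W_0\sim\pi$, and by $\Pi$ its
transition operator, which is self-adjoint in $L^2(\pi)$.

\subsection{Assumptions}

\begin{assumption}\label{a:A}
There are constants $L,C_P,K>0$ such that:

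{\rm(i)} $G$ is $L$-Lipschitz, and $\Var_\pi(f)\le C_P\|\nabla f\|_2^2$ for all Lipschitz $f$.

{\rm(ii)} $V=V_0+V_1$, where $|\nabla^2V_0(x)-\nabla^2V_0(y)|\le L_0|x-y|$ for all $x,y$, and
$\nabla V_1$ is $L_1$-Lipschitz with $L_1\le L$. The step size $h\in(0,1]$ satisfies
\begin{equation}\label{e:step}
h\lambda\sqrt d\le K,\qquad\text{where }\lambda=\sqrt h\,(1+L_0)+L_1 .
\end{equation}
\end{assumption}

The letters $C,c$ denote positive constants that depend only on $L,C_P,K$ and may change at
each occurrence. The decomposition of $V$, and hence $L_0$ and $L_1$, may depend on $d$ and $h$.

\begin{remark}
The number $\lambda$ measures the oscillation of the Hessian over one step. If
$\sqrt hL_0>L$, the choice $V_0=0$ gives a smaller $\lambda$. We may therefore assume
\begin{equation}\label{e:lam}
\sqrt h\le\lambda\le1+2L .
\end{equation}
In particular $h\le(K^2/d)^{1/3}$. The Poincar\'e inequality implies that $\pi$ has all
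moments, and integration by parts gives
\begin{equation}\label{e:mom}
\E|G(W)|^2\le Ld,\qquad \E|G(W)|^4\le L^2d(d+2).
\end{equation}
\end{remark}

Condition (i) holds for every $V$ with $\kappa I_d\preceq H\preceq LI_d$, with $C_P=1/\kappa$.
The following examples show what (ii) allows.

\medskip
\noindent{\bf Example 1}: Taking $V_0=0$, we see that (ii) holds for \emph{every} target
satisfying (i) when $h=O(d^{-1/2})$. This is the worst-case scale for such targets
\cite{CLA21,WSC22}.

\medskip
\noindent{\bf Example 2}: If the Hessian is Lipschitz in Hilbert--Schmidt norm, uniformly in
$d$, take $V_1=0$. Then (ii) holds for $h=O(d^{-1/3})$, the scale of \cite{RR98}. This
smoothness condition was used for Metropolized samplers in \cite{CG23}. It is satisfied by
\begin{equation}\label{e:ridge}
V(x)=\tfrac12\ip{x}{\Sigma^{-1}x}+\sum_j\rho_j\big((Dx)_j\big)+\text{const},
\end{equation}
where $\|\Sigma\|_{op}$, $\|\Sigma^{-1}\|_{op}$, $\|D\|_{op}$ are bounded and the $\rho_j$ are
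convex with uniformly bounded second and third derivatives. Indeed, one can take
$L_0=\|D\|_{op}^3\sup_j\|\rho_j'''\|_\infty$. The matrix $D$ may be dense, as in Bayesian
logistic regression with a sample size proportional to $d$.

\medskip
\noindent{\bf Example 3}: Suppose that the $\rho_j''$ in \eqref{e:ridge} are only uniformly
bounded and uniformly $\theta$-H\"older, $0<\theta<1$. Define $V_0$ by mollifying each
$\rho_j$ at scale $\sqrt h$. Then $L_0=O(h^{(\theta-1)/2})$ and $L_1=O(h^{\theta/2})$, so (ii)
holds for $h=O(d^{-1/(2+\theta)})$. This is the exponent found for rough products in
\cite{VK21}.

\subsection{Main result}
We consider one target and one step size for each $d$, and suppress $d$ from the notation.

\begin{theorem}\label{t:main}
Let Assumption \ref{a:A} hold with $L,C_P,K$ independent of $d$, and let $hd\to\infty$. Then
$\ab\ge c$. Moreover, $(W_k)$ can be coupled with a stationary solution $(X_t)$ of
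\eqref{e:SDE} so that, for every $T>0$ and every choice of orthonormal bases $(e_i)$ of $\R^d$,
\begin{equation}\label{e:main}
\lim_{d\to\infty}\ \frac1d\sum_{i=1}^d
\E\sup_{0\le t\le T}\ip{e_i}{W_{\lfloor t/h\rfloor}-X_{\ab t}}^2=0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{c:sym}
Suppose in addition that $\pi$ is invariant under a transitive group of permutations of the
coordinates. Then the Wasserstein-2 distance, for the uniform norm on $[0,T]$, between the
laws of the first coordinates of $(W_{\lfloor t/h\rfloor})$ and $(X_{\ab t})$ tends to zero.
\end{corollary}

Indeed, by symmetry this distance is the same for all coordinates, so its square is at most
the average in \eqref{e:main}. For a product target, the first coordinate of $X$ is a
one-dimensional Langevin diffusion, and the corollary is a limit theorem of the form proved in
\cite{RR98}. It applies equally to translation-invariant fields on a discrete torus and to
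exchangeable models.

\begin{remark}
For a general target, \eqref{e:main} gives the diffusion limit for all but $o(d)$ vectors of
any basis. We make no claim about the remaining directions. An observable that is aligned with
the acceptance decision may move at a different speed, as observed in \cite{SG26}.
\end{remark}

\begin{remark}
We assume a stationary start, a bounded Hessian and a Poincar\'e inequality. The structured
results quoted in the introduction allow some targets outside this class, and \cite{KOS18}
treats non-stationary starts. We also do not evaluate $\ab$. The theorem says that this single
number, which can be estimated from the output, determines the limit.
\end{remark}

\section{Stein's method and the proof of Theorem \ref{t:main}}\label{s:stein}

The proof uses two estimates for one step of the chain. The first shows that the logarithm of
the acceptance ratio stays bounded throughout the range \eqref{e:step}.

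\begin{theorem}\label{t:KL}
Under Assumption \ref{a:A}, $\E|R|\le C$. Consequently $\ab\ge e^{-\E|R|}\ge c$.
\end{theorem}

The second compares $\pi$ with the law $\alpha\pi/\ab$ of an accepted state.

\begin{theorem}\label{t:cov}
Under Assumption \ref{a:A}, every bounded Lipschitz function $g$ satisfies
\begin{equation}\label{e:cov}
|\Cov_\pi(\alpha,g)|\le C\sqrt h\,\|\nabla g\|_2
+Ch^c\big(\|g\|_\infty+\sqrt h\,\|\nabla g\|_\infty\big).
\end{equation}
\end{theorem}

Theorem \ref{t:KL} is proved in Section \ref{s:KL}. Theorem \ref{t:cov} is proved in Section
\ref{s:cov}, by solving a truncated Stein equation $\A f=g-P_\tau g$ and estimating
$\E[a\,\A f(W)]$. The factor $\sqrt h$ in the first term of \eqref{e:cov} is essential below,
since we shall only know that $\|\nabla g\|_2=o(h^{-1/2})$.

Let $A_k$ be the indicator that the proposal made from $W_k$ is accepted, and put
$N_n=\sum_{k<n}A_k$.

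\begin{lemma}\label{l:clock}
For all $n\ge1$, we have $\E(N_n/n-\ab)^2\le C(\log(n+1))^{-1/2}+Ch^c$.
\end{lemma}

\begin{proof}
For $m\ge1$, let $g_m=m^{-1}\sum_{k<m}\Pi^k\alpha-\ab$. Then $|g_m|\le1$ and
$|(1-\Pi)g_m|\le1/m$. Writing $\delta=g_m(Y)-g_m(W)$, we get
\[
\E[a\delta^2]=2\int g_m(1-\Pi)g_m\,\dif\pi\le 2/m .
\]
By Theorem \ref{t:KL}, $\E\delta^2\le 2e^r/m+4\PP(R<-r)\le2e^r/m+C/r$ for every $r>0$. The
choice $r=\frac12\log(m+1)$ gives
\[
\E\delta^2\le C/\log(m+1).
\]

Let $\tilde g(x)=\E[g_m(Y)\mid W=x]$. This is a Gaussian convolution of $g_m$, evaluated at
$x-hG(x)$. It is therefore Lipschitz, and for almost every $x$,
\[
\nabla\tilde g(x)=(2h)^{-1/2}(I_d-hH(x))\,\E[\delta Z\mid W=x].
\]
Since $|\E[\delta Z\mid W]|^2\le\E[\delta^2\mid W]$, we have
\[
\|\tilde g\|_\infty+\sqrt h\,\|\nabla\tilde g\|_\infty\le C,\qquad
\|\tilde g-g_m\|_2+\sqrt h\,\|\nabla\tilde g\|_2\le C(\E\delta^2)^{1/2}.
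\]
Applying Theorem \ref{t:cov} to $\tilde g$, we obtain
$|\Cov_\pi(\alpha,g_m)|\le C(\log(m+1))^{-1/2}+Ch^c$. By stationarity,
\[
\Var\Big(\frac1n\sum_{k<n}\alpha(W_k)\Big)
\le\frac2{n^2}\sum_{m=1}^n m\Cov_\pi(\alpha,g_m)\le C(\log(n+1))^{-1/2}+Ch^c .
\]
Finally, $N_n-\sum_{k<n}\alpha(W_k)$ is a martingale with variance at most $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
The bound $\ab\ge c$ is part of Theorem \ref{t:KL}. We prove \eqref{e:main} in three steps.

\smallskip
\emph{Step 1: the coupling.} Let $Z_k$ be the noise in the proposal made from $W_k$, and let
$\gamma=N(0,I_d)$. Given the past, $W_k=x$ and $A_k=1$, the law of $Z_k$ has a density at most
$1/\alpha(x)$ with respect to $\gamma$. Its relative entropy is thus at most
$\log(1/\alpha(x))$. Talagrand's inequality \cite{Ta96} states that a measure with relative
entropy $\mathcal H$ with respect to $\gamma$ can be coupled with $\gamma$ at mean squared
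distance at most $2\mathcal H$. The triangular coupling in its proof depends measurably on $x$.
Hence, at each accepted step, we can construct $\xi_k$ with conditional law $\gamma$ such that
\begin{equation}\label{e:tal}
\E\big[A_k|Z_k-\xi_k|^2\big]\le2\,\E\big[\alpha(W_k)\log(1/\alpha(W_k))\big]\le1 .
\end{equation}

Since $\alpha>0$ everywhere, there are almost surely infinitely many acceptances, at times
$k_0<k_1<\cdots$. The vectors $\xi_{k_0},\xi_{k_1},\dots$ are independent, standard Gaussian
and independent of $W_0$. Using independent Brownian bridges, construct a Brownian motion $B$
with $B_{(j+1)h}-B_{jh}=\sqrt h\,\xi_{k_j}$. Let $X$ solve \eqref{e:SDE} with $X_0=W_0$. Then
$X$ is stationary.

\smallskip
\emph{Step 2: the accepted states.} Let $S_j=W_{k_j}$, so that $W_k=S_{N_k}$, and let
$D_j=S_j-X_{jh}$. Then $D_0=0$ and
\[
|D_{j+1}-D_j|\le Lh|D_j|+L\int_{jh}^{(j+1)h}|X_t-X_{jh}|\,\dif t
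+\sqrt{2h}\,|Z_{k_j}-\xi_{k_j}| .
\]
Put $n=\lfloor T/h\rfloor$ and $\mathcal V=\sum_{j<N_n}|D_{j+1}-D_j|$. Since $N_n\le n$, the
discrete Gronwall inequality gives
\[
\mathcal V\le e^{LT}\Big(L\sum_{j<n}\int_{jh}^{(j+1)h}|X_t-X_{jh}|\,\dif t
+\sqrt{2h}\sum_{k<n}A_k|Z_k-\xi_k|\Big).
\]
By \eqref{e:mom}, $\E|X_t-X_{jh}|^2\le Chd$ on each of these intervals. Together with
\eqref{e:tal}, this yields $\E\mathcal V^2\le CT^2e^{2LT}(hd+1/h)$. Minkowski's inequality gives
$\sum_i\max_{j\le N_n}\ip{e_i}{D_j}^2\le\mathcal V^2$. Therefore
\begin{equation}\label{e:skel}
\frac1d\sum_{i=1}^d\E\max_{k\le n}\ip{e_i}{W_k-X_{hN_k}}^2
\le CT^2e^{2LT}\Big(h+\frac1{hd}\Big)\longrightarrow0 .
\end{equation}

\smallskip
\emph{Step 3: the clock.} Let $\eta=\sup_{t\le T}|hN_{\lfloor t/h\rfloor}-\ab t|$, so that
$\eta\le T$. As $h\to0$, Lemma \ref{l:clock} shows that $hN_{\lfloor t/h\rfloor}-\ab t\to0$ in
probability for each $t$. The first term is nondecreasing in $t$ and the second is
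$1$-Lipschitz. Hence $\eta\to0$ in probability, and so in $L^2$.

Let $\omega_i$ be the modulus of continuity of $\ip{e_i}{B}$ on $[0,T]$. By \eqref{e:SDE} and
the Cauchy--Schwarz inequality,
\[
\frac1d\sum_{i=1}^d\sup_{t\le T}\ip{e_i}{X_{hN_{\lfloor t/h\rfloor}}-X_{\ab t}}^2
\le\frac4d\sum_{i=1}^d\omega_i(\eta)^2+\frac{2\eta}d\int_0^T|G(X_t)|^2\dif t .
\]
The last term tends to zero in mean by \eqref{e:mom}. For every $\varepsilon>0$,
\[
\E\,\omega_i(\eta)^2\le\E\,\omega_1(\varepsilon)^2
+\big(\E\,\omega_1(T)^4\big)^{1/2}\,\PP(\eta>\varepsilon)^{1/2},
\]
and the law of $\omega_1$ does not depend on $d$. Let $d\to\infty$ and then
$\varepsilon\to0$. Combined with \eqref{e:skel}, this proves \eqref{e:main}.
\end{proof}

\section{An application: the choice of step size}\label{s:app}

A common way to tune a Metropolis algorithm is to maximize its expected squared jump distance
\cite{PG10}. This quantity sees only one step of the chain, so by itself it does not determine
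the accuracy of an ergodic average. Theorem \ref{t:main} shows that for MALA it asymptotically
does.

Let $\phi_i(x)=\psi_i(\ip{e_i}x)$, where each $\psi_i:\R\to\R$ is $1$-Lipschitz. Put
\[
\hat\phi_i=\frac1n\sum_{k<n}\phi_i(W_k),\qquad
v_i(\tau)=\Var\Big(\frac1\tau\int_0^\tau\phi_i(X_t)\,\dif t\Big).
\]
The functions $v_i$ depend on the target but not on $h$.

\begin{theorem}\label{t:app}
Under the conditions of Theorem \ref{t:main}, let $n=n_d\ge1$ be such that $nh$ is bounded. Then
\begin{equation}\label{e:app}
\frac1d\sum_{i=1}^d\Big(\sqrt{\Var\hat\phi_i}-\sqrt{v_i(nh\ab)}\Big)^2\longrightarrow0,
\qquad
\frac{\E|W_1-W_0|^2}{2dh\ab}\longrightarrow1 .
\end{equation}
Each $v_i$ is nonincreasing, and $v_i(\tau)\le2C_P^2/\tau$.
\end{theorem}

\begin{remark}
For a given number of iterations, and among the step sizes to which the theorem applies, it is
thus asymptotically best to maximize $h\ab$. The same choice serves all but $o(d)$ coordinates.
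Whenever $\ab\approx2\Phi(-b\,h^{3/2})$ for some $b=b_d$, with $\Phi$ the standard normal
distribution function, the calculation in \cite{RR98} gives the acceptance rate $0.574$. By
\cite{VK21} this number cannot be expected for rough targets, but the criterion $h\ab$ still
applies to Examples 1 and 3.
\end{remark}

\begin{proof}
We have $\hat\phi_i=(nh)^{-1}\int_0^{nh}\phi_i(W_{\lfloor t/h\rfloor})\,\dif t$. Replacing
$W_{\lfloor t/h\rfloor}$ by $X_{\ab t}$ produces a random variable with variance $v_i(nh\ab)$.
It changes $\hat\phi_i$ by at most
$\sup_{t\le nh}|\ip{e_i}{W_{\lfloor t/h\rfloor}-X_{\ab t}}|$, so the first limit follows from
\eqref{e:main}. For the second, \eqref{e:mom} and $\Var|Z|^2=2d$ give
\[
\E|W_1-W_0|^2=\E\big[a\,|\sqrt{2h}Z-hG(W)|^2\big]=2hd\,\ab+O\big(h\sqrt d+h^{3/2}d\big),
\]
and $\ab\ge c$.

Let $\mu_i$ be the spectral measure of $\phi_i-\pi(\phi_i)$ for $-\A$. It is supported in
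$[1/C_P,\infty)$ and has mass at most $C_P$. The last two claims follow from
\[
v_i(\tau)=2\int\!\!\int_0^1(1-s)e^{-s\tau r}\,\dif s\,\mu_i(\dif r). \qedhere
\]
\end{proof}

\section{Preliminary: integration by parts and Bismut's formula}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:cov} we assume that $V_0$ and $V_1$ are smooth, with bounded
derivatives of every order at least two. No constant will depend on these extra bounds. All
functions below then have derivatives of polynomial growth, which justifies the integrations by
parts. We write $H_j=\nabla^2V_j$ and note that $\|H_0\|_{op}\le2L$.

\subsection{Integration by parts}
For a vector field $U$, let $\Div_\pi U=\Div U-\ip GU$. Then
$\int\psi\Div_\pi U\,\dif\pi=-\int\ip{\nabla\psi}U\dif\pi$. Integrating by parts twice gives
Bochner's identity
\begin{equation}\label{e:div}
\|\Div_\pi U\|_2^2=\int\big(\tr(\nabla U\,\nabla U)+\ip U{HU}\big)\dif\pi
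\le\|\nabla U\|_2^2+L\|U\|_2^2 .
\end{equation}
For $U=\nabla f$, the identity also yields
\begin{equation}\label{e:boch}
\|\nabla^2f\|_2\le\|\A f\|_2+\sqrt L\,\|\nabla f\|_2 .
\end{equation}
We use \eqref{e:div} for the standard Gaussian measure too, with $L=1$ and
$\Div_\gamma U=\Div U-\ip zU$. For $Z\sim\gamma$, the Gaussian Poincar\'e inequality and
Bessel's inequality for Hermite polynomials state that
\begin{equation}\label{e:gauss}
\Var\psi(Z)\le\E|\nabla\psi(Z)|^2,\qquad
|\E\nabla\psi(Z)|^2+\tfrac12|\E\nabla^2\psi(Z)|^2\le\Var\psi(Z).
\end{equation}

For $0<t\le h$, define
\[
Q_t\psi(x)=\E\psi\big(x-tG(x)+\sqrt{2t}\,Z\big),\qquad
\sH_t=Q_t\nabla^2V,\quad\sT_t=Q_t\nabla^3V,\quad\sS_t=Q_t\nabla^4V .
\]
The next lemma says that a linear statistic of the Hessian has dimension-free fluctuations,
even if the Hessian is only bounded.

\begin{lemma}\label{l:H}
Let $0<t\le h$, $w\in\R^d$ and $y=w+\sqrt{2t}\,Z$. For every matrix $M$,
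\begin{equation}\label{e:Hvar}
\Var\ip M{H(y)}\le C\lambda^2|M|^2 .
\end{equation}
Consequently, at every point and for every $e\in\R^d$,
\begin{equation}\label{e:TS}
|\sT_t:M|\le\frac{C\lambda}{\sqrt t}|M|,\quad
|\sT_te|\le\frac{C\lambda}{\sqrt t}|e|,\quad
|\sT_t|\le C\lambda\sqrt{\frac dt},\quad
|\sS_t:M|\le\frac{C\lambda}{t}|M| .
\end{equation}
\end{lemma}

\begin{proof}
We may take $M$ symmetric. The function $\ip M{H_0}$ is $L_0|M|$-Lipschitz, so its variance at
$y$ is at most $2tL_0^2|M|^2$. For $H_1$, consider the vector field
\[
U(Z)=(2t)^{-1/2}M\big(\nabla V_1(y)-\E\nabla V_1(y)\big).
\]
Its Jacobian is $MH_1(y)$. Thus $|\nabla U|\le L_1|M|$, and $\E|U|^2\le L_1^2|M|^2$ by
\eqref{e:gauss}. Moreover,
\[
\ip M{H_1(y)}=\Div U=\Div_\gamma U+\ip ZU .
\]
By \eqref{e:div}, the first term on the right has second moment at most $2L_1^2|M|^2$. The
second has gradient $U+H_1(y)MZ$, so its variance is at most $4L_1^2|M|^2$. This proves
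\eqref{e:Hvar}.

The first and last bounds in \eqref{e:TS} follow from \eqref{e:Hvar} and the second inequality
in \eqref{e:gauss}. The second bound is dual to the first. The third follows from the second by
summing squares over a basis.
\end{proof}

\subsection{Bismut's formula and the Stein equation}
Let $X^x$ solve \eqref{e:SDE} with $X_0^x=x$. Its Jacobian $J_t$ satisfies
$\dot J_t=-H(X^x_t)J_t$, so $\|J_t\|_{op}\le e^{Lt}$. For bounded $\psi$ with bounded
continuous gradient, Bismut's formula (\cite{EL94}, \cite[Section 6]{FSX19}) reads
\[
\ip{\nabla P_t\psi(x)}u=\E\big[\psi(X_t^x)\,\mathcal I_u(t)\big],\qquad
\mathcal I_u(t)=\frac1{\sqrt2\,t}\int_0^t\ip{J_ru}{\dif B_r}.
\]
By It\^o's isometry, $|\nabla P_t\psi|^2\le e^{2Lt}(2t)^{-1}P_t(\psi^2)$. Summing over
components, we obtain for vector-valued $\psi$, with $P_t$ acting componentwise,
\begin{equation}\label{e:bis}
\|\nabla P_t\psi\|_\infty\le e^{Lt}(2t)^{-1/2}\|\psi\|_\infty .
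\end{equation}
Recall that the left-hand side is a supremum of Hilbert--Schmidt norms.

\begin{proposition}\label{p:stein}
Let $g$ be smooth and bounded, with bounded derivatives, and let $\tau\ge0$. The function
$f=-\int_0^\tau P_tg\,\dif t$ solves $\A f=g-P_\tau g$, and
\[
\|\nabla f\|_\infty\le Ce^{C\tau}\|g\|_\infty,\qquad
\|\nabla^2f\|_\infty\le Ce^{C\tau}\|\nabla g\|_\infty,\qquad
\|\nabla^3f\|_2\le2\|\nabla g\|_2+Ce^{C\tau}\|g\|_\infty .
\]
\end{proposition}

\begin{proof}
The first bound follows by integrating \eqref{e:bis}. The field $F_t=\nabla P_tg$ satisfies
$\|F_t\|_\infty\le e^{Lt}\|\nabla g\|_\infty$ and $\partial_tF_t=\A F_t-HF_t$. By Duhamel's
formula,
\[
F_t=P_t\nabla g-\int_0^tP_{t-r}(HF_r)\,\dif r .
\]
Applying \eqref{e:bis} to each term, we differentiate once more without differentiating $H$:
\begin{equation}\label{e:hess}
\|\nabla^2P_tg\|_\infty\le e^{Lt}\big((2t)^{-1/2}+L\sqrt{2t}\big)\|\nabla g\|_\infty .
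\end{equation}
This gives the second bound.

Next, $\A\nabla f=\nabla g-\nabla P_\tau g+H\nabla f$, and
$\|\nabla P_\tau g\|_2\le\|\nabla g\|_2$ by the spectral theorem. Applying \eqref{e:boch} to
the components of $\nabla f$, we get
\begin{equation}\label{e:third}
\|\nabla^3f\|_2\le2\|\nabla g\|_2+L\|\nabla f\|_2+\sqrt L\,\|\nabla^2f\|_2 .
\end{equation}
Finally, $\|\nabla^2f\|_2\le2\|g\|_\infty+\sqrt L\|\nabla f\|_2$ by \eqref{e:boch}.
\end{proof}

\section{The proof of Theorem \ref{t:KL}}\label{s:KL}

The variable $e^R$ is a likelihood ratio, so $\E R_+\le\E e^R=1$. As $|R|=2R_+-R$, by
\eqref{e:step} it suffices to prove
\begin{equation}\label{e:KL}
|\E R|\le Ch^2\lambda^2d .
\end{equation}
We differentiate with respect to the step size. In this section $x\sim\pi$ is independent of
$B$, and $y=x-tG(x)+\sqrt2B_t$ with $0<t\le h$. We abbreviate $G_x=G(x)$, $H_y=H(y)$ and so
on, and put $\Gamma=G_y-G_x$.

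Integrating by parts in $x$ with $B$ fixed, we have for a vector field $U(x,y)$
\begin{equation}\label{e:ibpx}
\E\ip{G_x}U=\E\big[\Div_xU+\Div_yU-t\ip{H_x}{\nabla_yU}\big].
\end{equation}
Together with It\^o's formula, this gives for a function $\psi(x,y)$
\begin{equation}\label{e:dt}
\frac{\dif}{\dif t}\E\psi=\E\big[\Delta_y\psi-\ip{G_x}{\nabla_y\psi}\big]
=\E\big[t\ip{H_x}{\nabla_y^2\psi}-\Div_x\nabla_y\psi\big].
\end{equation}
Let $\chi(x,y)=\ip{H_x}{H_y}$, and define
\[
\varphi(t)=\E\chi,\qquad m(t)=\E|\Gamma|^2,\qquad
q(t)=\E\ip{\nabla_y\chi}\Gamma+\E\tr(H_xH_y^2).
\]

\begin{lemma}\label{l:id}
We have
\[
\frac{\dif}{\dif t}\E R_t(x,y)=t^2\varphi'(t)-\frac{t^2}2q(t)
+\frac12\int_0^ts\big(\varphi'(s)-q(s)\big)\dif s .
\]
\end{lemma}

\begin{proof}
Put $v=y-x-tG_y=\sqrt2B_t-2tG_x-t\Gamma$. From \eqref{e:R},
\[
\partial_tR_t=-\tfrac14|\Gamma|^2-\tfrac12\ip{G_x}\Gamma,\qquad
\nabla_yR_t=\tfrac12(H_yv-\Gamma),
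\]
\[
\Div_x\nabla_yR_t=\tfrac12(\tr H_x-\tr H_y),\qquad
\nabla_y^2R_t=\tfrac12\big(\nabla^3V(y)v-tH_y^2\big).
\]
By \eqref{e:ibpx}, $\E\ip{G_x}\Gamma=\E[\tr H_y-\tr H_x]-t\varphi$. Gaussian integration by
parts and the first equality in \eqref{e:dt} give
\[
\E\ip{\nabla_y\chi}{v}=2t\,\E\big[\Delta_y\chi-\ip{G_x}{\nabla_y\chi}\big]
-t\,\E\ip{\nabla_y\chi}\Gamma=2t\varphi'-t\,\E\ip{\nabla_y\chi}\Gamma .
\]
Adding $\E\,\partial_tR_t$ to the last expression in \eqref{e:dt} for $\psi=R_t$, we obtain
\begin{equation}\label{e:dR}
\frac{\dif}{\dif t}\E R_t=-\frac m4+\frac t2\varphi+t^2\varphi'-\frac{t^2}2q .
\end{equation}
For $\psi=|\Gamma|^2$ we have $\Div_x\nabla_y\psi=-2\chi$ and
$\nabla_y^2\psi=2\nabla^3V(y)\Gamma+2H_y^2$. So \eqref{e:dt} gives $m'=2\varphi+2tq$, with
$m(0)=0$. Hence
\[
-\frac{m(t)}4+\frac t2\varphi(t)=\frac12\int_0^ts\big(\varphi'(s)-q(s)\big)\dif s,
\]
and the lemma follows from \eqref{e:dR}.
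\end{proof}

\begin{lemma}\label{l:phi}
For $0<t\le h$, we have $t|\varphi'(t)|+t|q(t)|\le C\lambda^2d$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_j=\E\ip{H_j(x)}{H_y}$. For $\varphi_1$ we
use the first expression in \eqref{e:dt}. By \eqref{e:TS}, \eqref{e:mom} and
$|H_1|\le\lambda\sqrt d$,
\[
|\varphi_1'|=\big|\E\big[\ip{I_d}{\sS_t:H_1}-\ip G{\sT_t:H_1}\big](x)\big|\le C\lambda^2d/t .
\]
For $\varphi_0$ we use the second expression. Since $|\nabla^3V_0|\le L_0\sqrt d$,
\[
|\varphi_0'|=\big|\E\big[t\ip H{\sS_t:H_0}-\ip{\sT_t}{\nabla^3V_0}\big](x)\big|
\le C\lambda d+C\lambda L_0d/\sqrt t .
\]
As $t\le\lambda$ and $\sqrt tL_0\le\lambda$, this proves the bound on $\varphi'$.

To bound $q$, condition on $x$ and regard $\Gamma$ as a vector field in
$z=B_t/\sqrt t$. Then
\[
\E\ip{\nabla_y\chi}\Gamma=-(2t)^{-1/2}\,\E\big[(\chi-\E[\chi\mid x])\Div_\gamma\Gamma\big].
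\]
By \eqref{e:Hvar}, $\Var(\chi\mid x)\le C\lambda^2d$. By \eqref{e:div} and \eqref{e:mom},
$\E(\Div_\gamma\Gamma)^2\le2tL^2d+L^2\E|y-x|^2\le Ctd$. Therefore $|q|\le C\lambda d+L^3d$,
and the claim follows from \eqref{e:lam}.
\end{proof}

The two lemmas give $|\frac{\dif}{\dif t}\E R_t|\le Ct\lambda^2d$. Since $R_0(x,x)=0$,
integration over $[0,h]$ proves \eqref{e:KL}. The bound on $\ab$ follows from $a\ge e^{-|R|}$
and Jensen's inequality. \qed

\section{The proof of Theorem \ref{t:cov}}\label{s:cov}

Let $f$ be smooth with bounded derivatives. Write $F=\nabla f$ and $M=\nabla^2f$, and define
\begin{equation}\label{e:Theta}
\Theta_t=\ip F{Q_tG-G}+t\ip M{\sH_t},\qquad 0\le t\le h .
\end{equation}
We first reduce $\E[a\,\A f(W)]$ to $\Theta_h$, using the symmetry of an accepted move.

\begin{lemma}\label{l:pair}
We have $|\E[a\,\A f(W)]|\le\|\Theta_h\|_2+C\sqrt h\,\|F\|_\infty+Ch\|M\|_\infty$.
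\end{lemma}

\begin{proof}
Let $p(x,y)$ be the density of $(W,Y)$, and let $p'(x,y)=p(y,x)$. Then $R_h=\log(p'/p)$. The
accepted pairs have the symmetric sub-probability density $\nu=p\wedge p'$. Put
\[
b=y-x+hG_x,\qquad b'=x-y+hG_y,\qquad\Gamma=G_y-G_x .
\]
Under $p$, the vector $b$ is $N(0,2hI_d)$ and independent of $x\sim\pi$. Under $p'$, the same
holds for $b'$ and $y$.

Let $\mathsf D=\nabla_x+\nabla_y$, the derivative under a common translation of $x$ and $y$.
Then
\[
\mathsf D\log p=-G_x-\tfrac12H_xb,\qquad \mathsf D\log p'=-G_y-\tfrac12H_yb' .
\]
The density $\nu$ is locally Lipschitz. Almost everywhere, $\mathsf D\log\nu$ equals the first
of these expressions on $\{R_h\ge0\}$ and the second on $\{R_h<0\}$. Integrating by parts with
$y-x$ fixed, we get $\int\Div F(x)\,\nu=-\int\ip{F_x}{\mathsf D\log\nu}\,\nu$. Equivalently,
\begin{equation}\label{e:pair}
\E[a\,\A f(W)]=\int_{R_h\ge0}\tfrac12\ip{F_x}{H_xb}\,\nu
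+\int_{R_h<0}\ip{F_x}{\Gamma+\tfrac12H_yb'}\,\nu .
\end{equation}

Since $\nu\le p$ and $\nu\le p'$, each error term may be estimated under whichever of $p$ and
$p'$ is convenient. The first integral is at most $C\sqrt h\|F\|_\infty$ in absolute value, by
using $p$. For the second, write
\[
\ip{F_x}{\Gamma+\tfrac12H_yb'}=\Theta_h(x)+r_1+r_2+r_3,
\]
where
\[
r_1=\ip{F_x}{G_y-Q_hG(x)},\quad r_2=h\ip{M_x}{H_y-\sH_h(x)},\quad
r_3=\tfrac12\ip{F_x}{H_yb'}-h\ip{M_x}{H_y}.
\]
Under $p$ and given $x$, both $r_1$ and $r_2$ are centred. By \eqref{e:gauss} and
\eqref{e:Hvar}, their standard deviations are at most $C\sqrt h\|F\|_\infty$ and
$Ch\|M\|_\infty$, respectively.

For $r_3$, we work under $p'$ and condition on $y$. Then $x=y-hG_y+\sqrt{2h}\,z$ with $z$
standard Gaussian, and
\[
r_3=-\sqrt{h/2}\,\Div_\gamma U,\qquad U(z)=H_yF(x).
\]
By \eqref{e:div}, its conditional $L^2$ norm is at most
$C\sqrt h\,(\|F\|_\infty+\sqrt h\|M\|_\infty)$. It is here that we need a uniform
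Hilbert--Schmidt bound on $M$, because $x$ does not have law $\pi$ under $p'$.

Finally, $\int|\Theta_h(x)|\,\nu\le\int|\Theta_h|\,\dif\pi\le\|\Theta_h\|_2$.
\end{proof}

Each of the two terms in \eqref{e:Theta} can be large. They combine into a divergence, up to
small remainders.

\begin{lemma}\label{l:Theta}
We have $\|\Theta_h\|_2\le C\big(\sqrt h\,\|F\|_2+h\|M\|_2+\sqrt h\,\|\nabla M\|_2\big)$.
\end{lemma}

\begin{proof}
For smooth $\psi$, we have $\nabla Q_t\psi=(I_d-tH)Q_t\nabla\psi$. Hence
\[
\partial_tQ_t\psi=Q_t\Delta\psi-\ip G{Q_t\nabla\psi}
=\Div_\pi(Q_t\nabla\psi)+t\ip H{Q_t\nabla^2\psi}.
\]
Apply this to the entries of $G$ and $H$, and use the product rule for $\Div_\pi$. This gives
\begin{equation}\label{e:dTheta}
\partial_t\Theta_t=\Div_\pi U_t+t\ip F{\sT_t:H}-t\ip{\sT_t}{\nabla M}+t^2\ip H{\sS_t:M},
\qquad U_t=\sH_tF+t\,\sT_t:M .
\end{equation}
Differentiating $U_t$ in $x$ produces the four terms
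\[
(\sT_tF)(I_d-tH),\qquad\sH_tM,\qquad t(\sS_t:M)(I_d-tH),\qquad
t\,(\sT_t:\partial_kM)_{k\le d}.
\]
By \eqref{e:TS}, \eqref{e:lam} and $\|\sH_t\|_{op}\le L$,
\[
|U_t|+|\nabla U_t|\le C\big(t^{-1/2}|F|+|M|+\sqrt t\,|\nabla M|\big).
\]
Through \eqref{e:div}, this bounds $\|\Div_\pi U_t\|_2$. By \eqref{e:TS} and
$|H|\le L\sqrt d$, the other three terms in \eqref{e:dTheta} are together at most
\[
C\lambda\sqrt d\,\big(\sqrt t\,|F|+\sqrt t\,|\nabla M|+t|M|\big)
\]
in absolute value. Since $\Theta_0=0$ and $\lambda\sqrt d\le K/h$, integration over
$t\in[0,h]$ proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:cov}}]
Lemmas \ref{l:pair} and \ref{l:Theta} give
\begin{equation}\label{e:stein}
|\E[a\,\A f(W)]|\le C\sqrt h\,\big(\|\nabla f\|_\infty+\sqrt h\,\|\nabla^2f\|_\infty
+\|\nabla^3f\|_2\big).
\end{equation}
Let $g$ and $f$ be as in Proposition \ref{p:stein}. Then
\[
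\Cov_\pi(\alpha,g)=\E[a\,\A f(W)]+\int\alpha\,\big(P_\tau g-\pi(g)\big)\,\dif\pi .
\]
By the Poincar\'e inequality, the last integral is at most $e^{-\tau/C_P}\|g\|_\infty$ in
absolute value. Hence
\[
|\Cov_\pi(\alpha,g)|\le C\sqrt h\,\|\nabla g\|_2
+Ce^{C\tau}\sqrt h\,\big(\|g\|_\infty+\sqrt h\,\|\nabla g\|_\infty\big)
+e^{-\tau/C_P}\|g\|_\infty .
\]
Taking $\tau$ to be a small multiple of $\log(1/h)$ gives \eqref{e:cov}. Bounded Lipschitz $g$
is treated in Appendix A.
\end{proof}

\begin{remark}
If also $H\succeq\kappa I_d$ with $\kappa>0$, the same argument gives a dimension-free bound in
the Wasserstein-1 distance used in \cite{FSX19}:
\[
d_{\mathcal W}(\alpha\pi/\ab,\ \pi)\le C_\kappa\sqrt h,
\]
where $C_\kappa$ depends on $\kappa,L,K$. Indeed, if $\|\nabla g\|_\infty\le1$, then
$\|\nabla P_tg\|_\infty\le e^{-\kappa t}$. For $t\ge1$, apply \eqref{e:hess} at time $1$ to
$P_{t-1}g$. With \eqref{e:third}, this bounds the three norms in \eqref{e:stein} uniformly in
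$\tau$. It remains to let $\tau\to\infty$ and divide by $\ab\ge c$.
\end{remark}

\appendix
\section{Removal of the smoothness assumption}

Fix $d$ and $h$. Convolve $V_0$, $V_1$ and $g$ with an even smooth probability density
supported in the ball of radius $\varepsilon$, and mark the results with a superscript
$\varepsilon$. The bounds $L,L_0,L_1$ are preserved. The derivatives of $V_j^\varepsilon$ of
order at least two are bounded, and so are all derivatives of $g^\varepsilon$. Moreover,
\[
|V^\varepsilon-V|\le L\varepsilon^2/2,\qquad|\nabla V^\varepsilon-G|\le L\varepsilon .
\]
Thus the probability measure $\pi^\varepsilon\propto e^{-V^\varepsilon}$ has a density with
respect to $\pi$ that converges uniformly to $1$. For small $\varepsilon$, it satisfies the
Poincar\'e inequality with constant $2C_P$. So Theorems \ref{t:KL} and \ref{t:cov} hold for
$V^\varepsilon$ and $g^\varepsilon$, with constants independent of $\varepsilon$.

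As $\varepsilon\to0$, the corresponding $R^\varepsilon$ converges to $R$ pointwise as a
function of $(W,Z)$. Also $g^\varepsilon\to g$ uniformly and $\nabla g^\varepsilon\to\nabla g$
almost everywhere, and neither supremum norm increases. Fatou's lemma gives Theorem \ref{t:KL}
for $V$, and dominated convergence gives Theorem \ref{t:cov}.

\end{document}
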